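\documentclass[12pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\title{Differences in differences with unrestricted adoption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Heterogeneity-robust difference-in-differences estimators leave treatment effects unrestricted, but use parallel trends to restrict who adopts the treatment and when. In this paper, I leave adoption unrestricted as well. I assume only that the cross-sectional variance of changes in untreated outcomes is bounded or stationary. First, I characterize the sharp identified set for all group$\times$time average effects in every staggered design. Under stationarity, the set involves no sensitivity parameter, and in long panels with mean-reverting shocks it shrinks to a point for the overall effect. Second, under a variance bound, I find an estimator that is exactly minimax among all estimators, in finite samples and for any weighted average of effects. For the overall effect, it has a closed form. Third, I show that if trends are in fact parallel, this estimator has at most twice the variance of the efficient two-stage estimator. The factor two is sharp.
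\end{abstract}

\section{Introduction}

The recent literature on staggered adoption has made difference-in-differences estimation robust to heterogeneous treatment effects. Gardner (2022) fits group and period effects to untreated observations and averages what remains of the treated outcomes. Borusyak, Jaravel and Spiess (2024) show that this imputation is efficient under spherical errors, and Chen, Sant'Anna and Xie (2025) derive efficiency bounds under general serial dependence. These results all rest on parallel trends, which is in large part an assumption about selection. It typically fails when units adopt after a bad year (Ashenfelter and Card, 1985) or in expectation of a good one. Ghanem, Sant'Anna and W\"uthrich (2022) prove that it holds for all selection rules only if untreated outcomes change by the same amount for every unit.

In this paper, I ask what a staggered panel reveals when selection is not restricted at all. Units may choose their adoption dates knowing their entire untreated outcome paths. The idea is that selection sorts shocks among groups but cannot create them. If untreated outcomes have only so much cross-sectional variation, then only so much can be concentrated in the treated cells.

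I first characterize the identified set (Theorem \ref{th:set}). Each period contributes one analysis-of-variance inequality, and these inequalities exhaust the information in the data. If the variance of a change in untreated outcomes depends only on the length of the change, the dates before the first adoption reveal how much variation there is, so the researcher need not choose a bound. The set for the overall effect then shrinks at rate $T^{-1/2}$ in a panel of length $T$ with weakly dependent shocks, even if units also select on their own linear trends. Given the covariance of the shocks, and with flat pre-trends, the set is an interval with a closed-form width, centered on the two-stage estimand (Theorem \ref{th:flat}).

I then solve the estimation problem (Theorems \ref{th:minimax} and \ref{th:closed}). Two-stage estimation minimizes the sum of the squared singular values of the matrix of weights placed on the data. Minimizing the sum of the singular values instead gives an estimator that is exactly minimax under unrestricted adoption. In every staggered design, and for every estimand, this change at most doubles the variance under parallel trends. One estimator is therefore within a factor of two of the minimax mean squared error at every degree of endogeneity. With $G$ treated groups, the worst-case error of the two-stage estimator can exceed the minimax error by a factor of $\pi^{-1}\log G+O(1)$, and by no more.

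There are two main alternatives to parallel trends. One bounds its violations, using pre-trends or outside information together with a sensitivity parameter (Manski and Pepper, 2018; Rambachan and Roth, 2023). The other assumes that adoption is as good as random given latent traits and, possibly, past outcomes (Arkhangelsky and Hirshberg, 2023; Zhang, 2026; Ishimaru, 2026). This can give faster rates than mine, but excludes selection on future shocks. Stationarity has been used conditionally on treatment (Chernozhukov et al., 2013), which restricts selection, and unconditionally on the mean (Marx, Tamer and Tang, 2024), which rules out time effects. I use it unconditionally and for variances only. Bounding bias by explained variance is familiar from Cinelli and Hazlett (2020).

Several of my tools are borrowed. The duality behind minimax linear estimation follows Donoho (1994) and Armstrong and Koles\'ar (2018). Armstrong, Weidner and Zeleneev (2022) apply it to factor models, where the relevant norm of the weights is the largest singular value. The completion argument is that of Parrott (1978) and Arveson (1975), and the constraints behind the closed form are those of Lance (1969). The logarithm is the norm of triangular truncation (Angelos, Cowen and Narayan, 1992; Mathias, 1993). Kaftal, Larson and Weiss (1992) study triangular approximation in two norms at once, for a different pair of norms, and Arkhangelsky and Samkov (2024) give a related sequential form of imputation. To my knowledge, the sharp set, the closed forms and the factor-two theorem are new.

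I set up the problem in Section \ref{sec:motivation} and present the results in Section \ref{sec:main}. Section \ref{sec:example} gives a numerical example, and Section \ref{sec:conclusion} concludes. The proofs are in Appendix A.

\section{Motivation}\label{sec:motivation}

\subsection{The problem with parallel trends}

Outcomes are observed at dates $t=1,\dots,T$. Fix $1\le T_0<T_1<\dots<T_G=T$. Group $g\in\{1,\dots,G\}$ is untreated through date $T_{g-1}$ and treated afterward, and group $G+1$ is never treated. (If all units eventually adopt, end the sample before the last adoption.) Period $p$ ends at date $T_p$, so the groups that are untreated through period $p$ are those with $g>p$. Let $\Gamma$ denote a unit's group, $n_g>0$ the share of group $g$, and $q_p=n_1+\dots+n_p$, with $q_0=0$.

Let $Y$ and $Y(0)$ be the $T$-vectors of observed and untreated outcomes, both with finite variances. They agree in untreated cells, so there are no spillovers and no effects before adoption. Nothing is assumed about treated outcomes. The total effect per unit is
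\[
\theta=\sum_{t=1}^T E[Y_t-Y_t(0)].
\]
Dividing $\theta$ by the average number of treated dates per unit gives the overall average effect of the treatment on the treated (ATT).

A \emph{contrast} is a vector $c\in\mathbb R^T$ whose entries sum to zero. Let $\C_p$ be the space of contrasts that vanish after date $T_p$, and let $\C=\C_G$. Parallel trends says that $E[c'Y(0)\mid\Gamma]$ is constant for every contrast, which is a restriction on the joint distribution of $Y(0)$ and $\Gamma$. I replace it with one of two assumptions that do not involve $\Gamma$:
\begin{itemize}
\item[(V)] For a given matrix $\Sigma$, $\Var(c'Y(0))\le c'\Sigma c$ for all $c\in\C$.
\item[(S)] For an unknown function $\psi$, $\Var(Y_t(0)-Y_s(0))=\psi(|t-s|)$ for all $s,t$.
\end{itemize}
Under (S), $\Var(c'Y(0))=c'\Sigma_\psi c$ for every contrast, where $\Sigma_\psi$ has entries $-\psi(|t-s|)/2$. In the two-way model $Y_t(0)=\lambda+\gamma_t+\varepsilon_t$, (V) bounds the covariance of the errors, and (S) holds if the errors are covariance stationary or follow a random walk. The unit effect $\lambda$ and the time effects $\gamma_t$ are unrestricted.

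\subsection{What a single comparison identifies}

Suppose that $G=1$. A difference in differences compares the mean of a contrast $c'Y$ across the two groups. Because the between-group variance cannot exceed the total variance, its bias is at most
\[
\sqrt{\Var(c'Y(0))/[q_1(1-q_1)]}
\]
under any selection rule. Let the errors be serially uncorrelated with variance $\sigma^2$. If $c$ compares the post-treatment average with the last untreated date, as in Callaway and Sant'Anna (2021), then $\Var(c'Y(0))>\sigma^2$ however long the panel is. If $c$ compares it with the pre-treatment average, as the two-stage estimator does, the variance is $\sigma^2[1/T_0+1/(T-T_0)]$, which vanishes as both windows grow.

Under staggered adoption there are many comparisons. The same group is a control in some and treated in others, and all of them draw on the same limited variation. The problem is to determine how they constrain one another.

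\section{A variance-based approach}\label{sec:main}

Fix the distribution of $(Y,\Gamma)$. Call $Y(0)$ \emph{compatible} if it agrees with $Y$ in the untreated cells and satisfies the maintained assumption. The group$\times$time effects are the entries of $E(Y\mid\Gamma=g)-M_g$, where $M_g=E(Y(0)\mid\Gamma=g)$. The total effect depends only on $\mu=EY(0)$.

\begin{theorem}\label{th:set}
\emph{(a)} Let $M_1,\dots,M_{G+1}$ agree with the observed group means in the untreated cells. Under (V), they are the group means of a compatible $Y(0)$ if and only if
\begin{equation}\label{eq:M}
\Var(c'M_\Gamma)+\sum_{g>p}n_g\Var(c'Y\mid\Gamma=g)\le c'\Sigma c
\qquad(c\in\C_p,\ p=0,\dots,G).
\end{equation}
\emph{(b)} Let $\mu_t=EY_t$ for $t\le T_0$. Under (V), $\mu$ is the mean of a compatible $Y(0)$ if and only if $\Var(c'Y)\le c'\Sigma c$ on $\C_0$ and, for $p=1,\dots,G$ and $c\in\C_p$,
\begin{equation}\label{eq:mu}
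(1-q_p)\left\{\Var(c'Y\mid\Gamma>p)+\frac{[c'E(Y\mid\Gamma>p)-c'\mu]^2}{q_p}\right\}\le c'\Sigma c.
\end{equation}
\emph{(c)} Under (S), the identified sets are the unions of those in (a) and (b) over all $\Sigma=\Sigma_\psi$ with $\psi(0)=0$ and $c'\Sigma_\psi c=\Var(c'Y)$ on $\C_0$.
\end{theorem}

Each inequality says that the variation that can be seen, plus the variation implied by the proposed counterfactual means, cannot exceed the total. The content of the theorem is that checking them one period at a time is enough. They are jointly convex in the means and $\psi$, so the sharp bounds on any weighted average of effects solve semidefinite programs.

Stationarity alone can be very informative.

\begin{corollary}\label{cor:long}
Assume (S) and $T_0\ge3$. Let $\ell=\lfloor T_0/3\rfloor$ and $J=\lceil(T-T_0)/\ell\rceil$. Let $\nu$ be the standard deviation of $A_1-2A_2+A_3$, where $A_j$ is a unit's average outcome over the $j$th block of $\ell$ dates. The identified set for $\theta$ has length at most
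\[
2\sqrt{\frac{q_G}{1-q_G}}\binom{J+2}{3}\ell\nu .
\]
\end{corollary}

The quantity $\nu$ is observed, because the three blocks precede the first adoption. Suppose that $T_0/T$, the never-treated share and the share of treated cells stay bounded away from zero. Then the identified set for the ATT has length $O(\nu)$. For example, let $Y_t(0)=\lambda+\delta t+\gamma_t+\varepsilon_t$, where the slope $\delta$ varies across units, $\varepsilon$ is covariance stationary with absolutely summable autocovariances, and $\operatorname{Cov}(\delta,\varepsilon_t)$ is constant. Then (S) holds and $\nu=O(T^{-1/2})$. The ATT is identified in the limit, however adoption depends on $\lambda$, $\delta$ and the whole path of $\varepsilon$.

\subsection{Estimands}\label{sec:estimands}

From here on, I assume (V) with $\Sigma$ positive definite. Let $f_p'Y$ be the best forecast of a unit's total outcome from its first $T_p$ dates, with its level unknown. That is, $f_p$ minimizes $(\one-f)'\Sigma(\one-f)$ among vectors $f$ that vanish after $T_p$ and sum to $T$. In particular, $f_G=\one$. Define
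\[
v_p^2=(f_p-f_{p-1})'\Sigma(f_p-f_{p-1}),\qquad V_p=v_1^2+\dots+v_p^2,\qquad V_0=0.
\]
If $\Sigma=\sigma^2I$, then $f_p'Y$ is $T$ times the average outcome through date $T_p$, and $V_p=\sigma^2T^2(1/T_0-1/T_p)$.

Given numbers $0=U_0<U_1<\dots<U_G$, draw the lower convex hull of the points $(V_p,U_p)$. No edge is vertical, since $v_G>0$. The edges divide the steps $p=1,\dots,G$ into consecutive blocks. Let $\kappa_p>0$ be the square root of the slope $\Delta U/\Delta V$ of the edge that covers step $p$. Then $\kappa_p$ is nondecreasing and
\begin{equation}\label{eq:hull}
\sum_{j\le p}\kappa_j^2v_j^2\le U_p,\qquad\text{with equality at the end of each block.}
\end{equation}
Finally, let
\[
H(U)=\sum_{\text{edges}}\sqrt{\Delta U\,\Delta V}=\sum_{p=1}^G\kappa_pv_p^2 .
\]

\begin{theorem}\label{th:flat}
Suppose that pre-trends are flat, so that $E(Y_t\mid\Gamma=g)=\lambda_g+\gamma_t$ in the untreated cells. Suppose also that $\Var(c'Y\mid\Gamma=g)=r\,c'\Sigma c$ for all $g$ and $c\in\C_{g-1}$, where $r\in[0,1]$. Under (V), the identified set for $\theta$ is
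\[
[\theta^0-H(U),\ \theta^0+H(U)],\qquad U_p=\frac{q_p}{1-q_p}-rq_p,
\]
where $\theta^0=\sum_t[EY_t-E\lambda_\Gamma-\gamma_t]$ is the two-stage estimand.
\end{theorem}

When $r=1$, the untreated data have exactly the means and covariances that random adoption would produce, and $H(U)$ is the largest bias that could be hiding behind them. The proof also gives
\begin{equation}\label{eq:lower}
H(U)\ge\sqrt{U_p(V_G-V_{p-1})}\qquad(p=1,\dots,G).
\end{equation}
Suppose that a fixed share of units is treated for a fixed fraction of the panel. With serially uncorrelated errors, \eqref{eq:lower} shows that the rate $T^{-1/2}$ cannot be improved, even if $\Sigma$ is known. With random-walk errors, it shows that the set for the ATT does not shrink at all.

\subsection{Estimation}\label{sec:estimation}

Now consider a sample of $N$ units with given adoption dates and group sizes $Nn_g$. Let $\bar Y_g$ and $\bar Y_g(0)$ denote sample group means. Any array $h$ of weights on the treated cells, set to zero elsewhere, defines an estimand
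\[
\theta_h=\sum_g n_gh_g'[\bar Y_g-\bar Y_g(0)].
\]
This includes the total effect ($h=1$ on the treated cells) and all event-study, group and calendar-time averages.

Let $\W(h)$ be the set of $(G+1)\times T$ arrays $w$ that equal $h$ on the treated cells and satisfy $w_g\in\C$ and $\sum_gn_gw_g=0$. Each gives an estimator $\hat\theta_w=\sum_gn_gw_g'\bar Y_g$ that is unbiased under parallel trends. In terms of the singular values of $\operatorname{diag}(\sqrt{n_g})\,w\,\Sigma^{1/2}$, let $\|w\|_1$ be their sum, $\|w\|_2$ their Euclidean norm, and $\|w\|_\infty$ their maximum. Define
\[
w^0=\arg\min_{w\in\W(h)}\|w\|_2,\qquad w^*\in\arg\min_{w\in\W(h)}\|w\|_1,
\]
with estimators $\hat\theta^0$ and $\hat\theta^*$, and let $d=\|w^*\|_1$ and $s^2=\|w^0\|_2^2/N$. When $\Sigma=\sigma^2I$, $\hat\theta^0$ is Gardner's two-stage estimator, and in general it is the generalized least-squares version. Neither estimator depends on the scale of $\Sigma$.

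I evaluate them over two kinds of model. Write $\widehat{\Var}$ for the variance across the $N$ units, with divisor $N$.
\begin{itemize}
\item $\mathcal P$ contains every joint distribution of outcomes and group memberships for which $E\,\widehat{\Var}(c'Y(0))\le c'\Sigma c$ on $\C$. This holds in the two-way model whenever $E\varepsilon_i\varepsilon_i'\preceq\Sigma$, with any dependence across units and any rule for sorting them into groups.
\item $\mathcal P_\rho$ limits the degree of endogeneity to $\rho\ge0$. Given group memberships $g(i)$,
\[
Y_i(0)=\lambda_i\one+\gamma+B_{g(i)}+\xi_i,\qquad \sum_gn_g(c'B_g)^2\le\rho^2c'\Sigma c\quad(c\in\C),
\]
where $B$ is nonrandom and the $\xi_i$ have mean zero, are uncorrelated across units and have covariance at most $\Sigma$. Parallel trends is the case $\rho=0$.
\end{itemize}

\begin{theorem}\label{th:minimax}
For every staggered design, every $\Sigma$ and every $h$:

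\emph{(a)} The worst-case root mean squared error of $\hat\theta_w$ over $\mathcal P$ is $\|w\|_1$. No estimator, linear or not, has a worst case below $d$. Hence $\hat\theta^*$ is exactly minimax.

\emph{(b)} $\|w^*\|_2^2\le2\|w^0\|_2^2$. For every $\rho\ge0$,
\[
\rho^2d^2+s^2\le\inf_{\hat\theta}\sup_{\mathcal P_\rho}E(\hat\theta-\theta_h)^2
\le\sup_{\mathcal P_\rho}E(\hat\theta^*-\theta_h)^2\le\rho^2d^2+2s^2 .
\]

\emph{(c)} $\|w^0\|_1\le L_Gd$, where
\[
L_G=\frac12+\frac1{2G}\sum_{j=1}^G\csc\frac{(2j-1)\pi}{2G}=\frac{\log G}{\pi}+O(1).
\]
Neither the constant $2$ in (b) nor the constant $1/\pi$ in (c) can be lowered, even for the ATT with $\Sigma=I$.
\end{theorem}

Part (b) gives the price of insurance against endogenous adoption. If the insurance turns out to be unnecessary, the standard error rises by a factor of at most $\sqrt2$. The researcher does not need to know $\rho$ to compute the estimator.

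For the total effect, no optimization routine is needed. Let $\bar Y_{>g}$ be the average outcome path among units in groups later than $g$, and define
\[
\Delta_{gp}=(f_p-f_{p-1})'(\bar Y_{>g-1}-\bar Y_{>g}),\qquad g,p=1,\dots,G.
\]
When $\Sigma=\sigma^2I$, this is a multiple of a two-by-two difference in differences, which compares group $g$ with all later groups and period $p$ with all earlier dates.

\begin{theorem}\label{th:closed}
Let $h=1$ on the treated cells, and construct $\kappa$ from the odds of treatment, $U_p=q_p/(1-q_p)$. Then $d=H(U)$,
\[
\hat\theta^0=\sum_{p\ge g}\Delta_{gp},\qquad\text{and}\qquad
\hat\theta^*=\hat\theta^0+\sum_{p<g}\frac{\kappa_p}{\kappa_g}\,\Delta_{gp}
\]
is a minimax estimator.
\end{theorem}

The terms with $p<g$ use only untreated observations. They are the placebo comparisons that the two-stage estimator discards. The minimax estimator adds them, with weights between zero and one. A dip before adoption therefore lowers the estimate, since part of the later recovery may be mean reversion.

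\subsection{Inference}

The proof of Theorem \ref{th:minimax} shows that, in every realized sample,
\begin{equation}\label{eq:path}
|\hat\theta_w-\theta_h|\le\|w\|_1\Lambda,\qquad
\Lambda^2=\max_{0\ne c\in\C}\frac{\widehat{\Var}(c'Y(0))}{c'\Sigma c}.
\end{equation}
The variable $\Lambda$ does not involve adoption. If $P(\Lambda>k)\le\alpha$, the intervals $\hat\theta^*\pm kd$ therefore cover all estimands simultaneously with probability at least $1-\alpha$. This remains true if the adoption dates and group sizes are themselves endogenous.

In the two-way model with independent, identically distributed error paths of covariance $\Sigma$, $\Lambda\to1$ as $N$ grows with $T$ fixed. If the errors are also normal, then
\[
k=1+\sqrt{T/N}+\sqrt{2\log(1/\alpha)/N}
\]
is valid in every sample, by the bound on the largest singular value of a Gaussian matrix (Davidson and Szarek, 2001, Theorem II.13). If the normal errors have covariance $\sigma^2\Sigma$ with $\sigma$ unknown, and no unit can adopt before date 3, then $\Lambda/\widehat{\Var}(Y_2-Y_1)^{1/2}$ is free of $\sigma$. Its quantiles can be simulated.

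\section{Numerical example}\label{sec:example}

Consider the design of Gardner's first simulation. There are 50 units and 10 dates, and three groups of five units adopt at dates 4, 5 and 6. The ATT is 4.08, and I take $\Sigma=I$. Then $(q_1,q_2,q_3)=(.1,.2,.3)$ and $(v_1^2,v_2^2,v_3^2)=(25/3,5,10)$, and the average unit is treated for 1.8 dates.

Under random adoption, Theorem \ref{th:flat} applies with $r=1$ and gives $H=1.632$. An analyst who knew the population moments and the error covariance, but nothing about selection, would place the ATT in $4.08\pm0.91$.

For the estimator in Theorem \ref{th:closed}, the hull pools the last two steps, and
\[
\hat\theta^*=\hat\theta^0+.79\,(\Delta_{21}+\Delta_{31})+\Delta_{32}.
\]
The table reports root mean squared errors for the ATT, calculated from the formulas above.
\begin{center}
\begin{tabular}{lcc}
\hline
 & Two-stage & Minimax\\
\hline
Parallel trends & 0.20 & 0.24\\
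Unrestricted adoption, worst case & 2.07 & 1.75\\
\hline
\end{tabular}
\end{center}
With only three groups, the two estimators are close, as Theorem \ref{th:minimax}(c) predicts.

\section{Conclusion}\label{sec:conclusion}

A staggered panel is informative about treatment effects even when units choose their adoption dates freely. A bound on the variance of untreated changes, or stationarity of that variance, gives an explicit sharp identified set. Under the variance bound, the best estimator is a modification of two-stage differences in differences that at most doubles its variance when trends are parallel.

The approach has limits. Precision comes from the length of the panel and from mean reversion, so the bounds can be wide in short or persistent panels. The results on estimation and inference take $\Sigma$ as given up to scale. Under stationarity alone, I have characterized what is identified, but have not developed optimal inference.

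\section*{Appendix A: Proofs}

Throughout, $\C$ carries the inner product $\langle c,\tilde c\rangle=c'\Sigma\tilde c$, and $e_t$ is the $t$th coordinate vector. A contraction is a linear map of norm at most one.

\subsection*{The identified set (Theorem \ref{th:set})}

I use the following theorem of Parrott (1978). Let $K_0\subset K$ and $\mathcal H'\subset\mathcal H$ be Hilbert spaces, and let $P$ be the orthogonal projection onto $\mathcal H'$. Suppose that $F:K_0\to\mathcal H$ and $Q:K\to\mathcal H'$ are contractions with $PF=Q$ on $K_0$. Then $F$ extends to a contraction $\tilde F:K\to\mathcal H$ with $P\tilde F=Q$.

Parts (a) and (b) are proved together. Let $\mathcal H_p$ be the space of square-integrable functions of $(Y,\Gamma)$ that are constant on each of the groups $1,\dots,p$ in case (a), and constant on their union in case (b). These spaces decrease with $p$. Let $P_p$ be the projection onto $\mathcal H_p$, which is a conditional expectation. In case (a), put $\mu=EM_\Gamma$.

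For $c\in\C_p$, define $Q_pc\in\mathcal H_p$ as follows. On $\{\Gamma>p\}$, it equals $c'(Y-\mu)$. On $\{\Gamma\le p\}$, it equals $c'(M_\Gamma-\mu)$ in case (a), and the constant that gives it mean zero in case (b). In both cases $Q_pc$ has mean zero, and $E(Q_pc)^2$ is the left side of \eqref{eq:M} or \eqref{eq:mu}. For $p=0$, it is $\Var(c'Y)$. The stated conditions thus say that every $Q_p$ is a contraction.

{\em Necessity.} If $Y(0)$ is compatible and has the given means, then $Q_pc=P_p[c'(Y(0)-\mu)]$. A projection does not increase the norm, so (V) implies the conditions.

{\em Sufficiency.} The condition for $p=G$ implies that $\Sigma$ is positive semidefinite on $\C$. If it is singular there, work modulo its null vectors, which the $Q_p$ map to zero. Next,
\begin{equation}\label{eq:tower}
P_pQ_{p-1}c=Q_pc\qquad(c\in\C_{p-1}).
\end{equation}
In case (a), $P_p$ replaces $c'Y$ by its mean on group $p$, which is $c'M_p$ because $c$ involves only dates at which that group is untreated. In case (b), both sides agree on $\{\Gamma>p\}$, are constant elsewhere, and have mean zero.

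I construct contractions $F_p:\C_p\to\mathcal H_0$, each extending the last, with $P_pF_p=Q_p$. Start from $F_0=Q_0$. Given $F_{p-1}$, equation \eqref{eq:tower} gives $P_pF_{p-1}=P_pP_{p-1}F_{p-1}=Q_p$ on $\C_{p-1}$, so Parrott's theorem supplies $F_p$. Let $F=F_G$, and define
\[
Y_t(0)=Y_1+\mu_t-\mu_1+F(e_t-e_1).
\]
For $c\in\C$, we have $c'Y(0)=c'\mu+Fc$, so (V) holds. The projection $P_p$ leaves a function unchanged on $\{\Gamma>p\}$. Hence $Fc=c'(Y-\mu)$ on that event for $c\in\C_p$, and $Y(0)$ agrees with $Y$ in the untreated cells. Finally, $P_GF=Q_G$ gives $E(Y(0)\mid\Gamma=g)=M_g$ in case (a) and $EY(0)=\mu$ in case (b).

{\em Stationarity.} Necessity in (c) follows by taking the true $\psi$. For sufficiency, carry out the construction with $\Sigma=\Sigma_\psi$. The quadratic form $D(c)=c'\Sigma_\psi c-E(Fc)^2$ is positive semidefinite on $\C$ and vanishes on $\C_0$. Let $\zeta$ be an independent, centered normal vector with $\zeta_1=0$ and $\Var(c'\zeta)=D(c)$. Then $\zeta_t=0$ for $t\le T_0$. Adding $1\{\Gamma=1\}\zeta/\sqrt{n_1}$ to $Y(0)$ changes no untreated cell and no group mean. It makes the variance of every contrast exactly $c'\Sigma_\psi c$, which is (S). \qed

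\subsection*{Long panels (Corollary \ref{cor:long})}

Divide the last $(J+2)\ell$ dates into consecutive blocks of length $\ell$, numbered $-1,0,\dots,J$. They fit in the panel because $J\ell<T-T_0+\ell$ and $3\ell\le T_0$. Blocks $1,\dots,J$ contain every date after $T_0$. With $S_j$ the sum of a path $y$ over block $j$, define a contrast by
\[
c'y=\sum_{j=1}^J\binom{J-j+2}{2}(S_j-2S_{j-1}+S_{j-2}).
\]
The coefficient on each of $S_1,\dots,S_J$ is one, so $c_t=1$ for $t>T_0$. Since $EY_t=\mu_t$ for $t\le T_0$, it follows that $\theta=c'(EY-\mu)$.

Under (S), each second difference of block sums of $Y(0)$ has standard deviation $\ell\nu$. The binomial coefficients sum to $\binom{J+2}{3}$, so $(c'\Sigma_\psi c)^{1/2}\le\binom{J+2}{3}\ell\nu$. By \eqref{eq:mu} with $p=G$, the observed number $c'[EY-E(Y\mid\Gamma>G)]$ is within $[q_G/(1-q_G)]^{1/2}(c'\Sigma_\psi c)^{1/2}$ of $\theta$. \qed

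\subsection*{Flat pre-trends (Theorem \ref{th:flat})}

Let $\mathcal K_0=\C_0$, and let $\mathcal K_p$ be the orthogonal complement of $\C_{p-1}$ in $\C_p$. The first-order condition for $f_p$ is $\one-f_p\perp\C_p$. Hence $f_p-f_{p-1}\in\mathcal K_p$, and these vectors sum to $\one-f_0$.

Put $\eta=E\lambda_\Gamma\one+\gamma-\mu$. It vanishes through date $T_0$, so $\theta=\theta^0+(\one-f_0)'\eta$. Condition \eqref{eq:mu} becomes $(c'\eta)^2\le U_p\langle c,c\rangle$ on $\C_p$, and the condition on $\C_0$ holds because $r\le1$. The relation $c'\eta=\langle c,x\rangle$ for $c\in\C$ matches such vectors $\eta$ one to one with contrasts $x\perp\C_0$. If $x_p$ is the norm of the component of $x$ in $\mathcal K_p$, the constraints are $\sum_{j\le p}x_j^2\le U_p$. The identified set is convex and symmetric about $\theta^0$, and aligning each component with $f_p-f_{p-1}$ shows that its half-length is
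\begin{equation}\label{eq:program}
\max\Big\{\sum_pv_px_p:\ \sum_{j\le p}x_j^2\le U_p\text{ for all }p\Big\}.
\end{equation}
By \eqref{eq:hull}, $x_p=\kappa_pv_p$ is feasible, and it attains $H(U)$. For any feasible $x$,
\[
2\sum_pv_px_p\le\sum_p\kappa_pv_p^2+\sum_p\frac{x_p^2}{\kappa_p}
\le\sum_p\kappa_pv_p^2+\sum_p\frac{U_p-U_{p-1}}{\kappa_p}=2H(U).
\]
The second inequality is summation by parts, since $1/\kappa_p$ is positive and nonincreasing. Inequality \eqref{eq:lower} follows from \eqref{eq:program} by taking $x_j=0$ for $j<p$ and $x_j=v_j[U_p/(V_G-V_{p-1})]^{1/2}$ for $j\ge p$. \qed

\subsection*{Coordinates for the weights}

Let $\mathcal A$ be the space of functions $a$ on the groups with $\sum_kn_ka(k)=0$, with inner product $\sum_kn_ka(k)\tilde a(k)$. For $g=1,\dots,G$, put
\[
z_g(k)=\frac{1\{k>g-1\}}{1-q_{g-1}}-\frac{1\{k>g\}}{1-q_g},\qquad
u_g^2=\|z_g\|^2=\frac1{1-q_g}-\frac1{1-q_{g-1}} .
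\]
Each $z_g$ has mean zero, vanishes for $k<g$, is nonzero at $k=g$, and is constant for $k>g$. The functions $a_g=z_g/u_g$ are therefore an orthonormal basis of $\mathcal A$.

Every array of weights lies in $\mathcal A\otimes\C$ and can be written as $w_k=\sum_{g\le k}a_g(k)b_g$ with $b_g\in\C$. Take an orthonormal basis of each $\mathcal K_p$, and let $W$ be the $G\times(T-1)$ matrix whose $g$th row holds the coordinates of $b_g$. Its columns fall into blocks $p=0,\dots,G$, and its nonzero singular values are the ones that define the norms of $w$.

Let $\mathcal N=\W(0)$. An array lies in $\mathcal N$ exactly when $w_k\in\C_{k-1}$ for all $k$. By induction on $k$, this holds exactly when $b_g\in\C_{g-1}$ for all $g$. Thus
\begin{equation}\label{eq:triangle}
\mathcal N\text{ consists of the matrices supported on the blocks }(g,p)\text{ with }p<g.
\end{equation}
The set $\W(h)$ is nonempty, since $h$ can be balanced using date 1 and then group $G+1$. Its members share the blocks with $p\ge g$, and $W^0$ sets the remaining blocks to zero. When $\Sigma=\sigma^2I$, the two-stage weights belong to $\W(h)$ and are additive in group and date on the untreated cells. They are therefore orthogonal to $\mathcal N$, and so equal $w^0$.

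The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are dual. The optimality condition for $W^*$ thus provides a matrix $R$ with
\begin{equation}\label{eq:dual}
\|R\|_\infty\le1,\qquad R\perp\mathcal N,\qquad\operatorname{tr}(R'W^*)=d.
\end{equation}

\subsection*{Minimax estimation (Theorem \ref{th:minimax})}

{\em The worst case of a linear estimator.} Take a singular value decomposition $w=\sum_j\sigma_j\,x_j\otimes y_j$, with $x_j$ orthonormal in $\mathcal A$ and $y_j$ orthonormal in $\C$. Then
\[
\hat\theta_w-\theta_h=\sum_gn_gw_g'\bar Y_g(0)=\sum_j\sigma_j\,\frac1N\sum_ix_j(g(i))\,y_j'Y_i(0).
\]
Across units, $x_j(g(i))$ has mean zero and variance one. By the Cauchy--Schwarz inequality, the error is at most $\sum_j\sigma_j\widehat{\Var}(y_j'Y(0))^{1/2}$ in absolute value. This proves \eqref{eq:path}. By Minkowski's inequality, it also bounds the root mean squared error over $\mathcal P$ by $\|w\|_1$.

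For any array $m\in\mathcal A\otimes\C$ with $\|m\|_\infty\le1$, the vectors $B_g=\Sigma m_g$ satisfy
\begin{equation}\label{eq:B}
\sum_gn_g(c'B_g)^2\le c'\Sigma c,\qquad\sum_gn_gw_g'B_g=\langle w,m\rangle .
\end{equation}
Taking $m=\sum_jx_j\otimes y_j$ and $Y_i(0)=B_{g(i)}$ attains the bound $\|w\|_1$.

{\em The lower bound in (a).} Now let $m$ be the array with coordinates $R$. For each untreated cell $(g,t)$, the space $\mathcal N$ contains the two-by-two comparison of groups $g$ and $G+1$ at dates $t$ and $1$. By \eqref{eq:dual} and \eqref{eq:B},
\[
\tilde B_{gt}=B_{gt}-B_{g1}-B_{G+1,t}+B_{G+1,1}
\]
vanishes on the untreated cells. Consequently,
\[
\sum_gn_gh_g'\tilde B_g=\sum_gn_g(w^*_g)'\tilde B_g=\sum_gn_g(w_g^*)'B_g=d.
\]
Consider the two models in which all observed outcomes are zero and $Y_i(0)=\pm\tilde B_{g(i)}$. Both belong to $\mathcal P$, by \eqref{eq:B}. They generate the same data, but have $\theta_h=\mp d$. Every estimator therefore has mean squared error at least $d^2$ in one of them.

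{\em The factor two.} Write $W^*=\sum_j\sigma_jx_jy_j'$ in coordinates, with $\sigma_j>0$. By \eqref{eq:dual}, $\sum_j\sigma_jx_j'Ry_j=\sum_j\sigma_j$. Since $R$ is a contraction, $Ry_j=x_j$ for each $j$. Hence
\[
A=W^*R'=\sum_j\sigma_jx_jx_j'
\]
is symmetric, and $\|A\|_2=\|W^*\|_2$. By \eqref{eq:triangle}, row $g$ of $W^*-W^0$ is supported on the blocks $p<g$, while row $k$ of $R$ is supported on the blocks $p\ge k$. These rows are orthogonal when $g\le k$. So $A$ agrees with $W^0R'$ on and above the diagonal, and symmetry gives
\[
\|W^*\|_2^2=\|A\|_2^2\le2\sum_{g\le k}(W^0R')_{gk}^2\le2\|W^0R'\|_2^2\le2\|W^0\|_2^2 .
\]

{\em The risk bounds in (b).} In $\mathcal P_\rho$, the Cauchy--Schwarz argument above bounds the bias of $\hat\theta^*$ by $\rho d$. The variance of its error is at most $\|w^*\|_2^2/N\le2s^2$.

For the lower bound, let $Y_i(0)=\lambda_i\one+\gamma+\epsilon\rho\tilde B_{g(i)}+\xi_i$, with $\xi_i$ independent $N(0,\Sigma)$, and let the effect in a treated cell be $\tau_{it}-\epsilon\rho\tilde B_{g(i)t}$. For any $\lambda$, $\gamma$, $\tau$ and $\epsilon=\pm1$, this model is in $\mathcal P_\rho$, because $\tilde B$ differs from $B$ by group and date effects. Give $\epsilon$ a uniform prior, and give the $\lambda_i$, $\gamma_t$ and $\tau_{it}$ independent $N(0,L^2)$ priors.

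The data are independent of $\epsilon$. The Bayes risk is therefore $\rho^2d^2$ plus the Bayes risk for $N^{-1}\sum h_{g(i)t}\tau_{it}$. By normality, the latter is attained by a linear rule, so it is the minimum over unit-level weights $\omega_i\in\mathbb R^T$ of
\[
\frac1{N^2}\Big\{\sum_i\omega_i'\Sigma\omega_i+L^2\Big[\sum_i(\one'\omega_i)^2+\Big|\sum_i\omega_i\Big|^2+\sum_{\text{treated}}(\omega_{it}-h_{g(i)t})^2\Big]\Big\}.
\]
As $L\to\infty$, this tends to the minimum of the first term subject to the bracket being zero. Averaging the weights within groups preserves that constraint and does not raise the objective, so the limit is $s^2$.

{\em The bound in (c).} Let $\phi_j=(2j-1)\pi/G$. For $0\le k<G$, the ratio $\sin((k+\frac12)\phi)/\sin(\phi/2)$ equals $\sum_{|l|\le k}e^{\mathrm il\phi}$, whose average over $\phi_1,\dots,\phi_G$ is one. Because the sine is odd,
\[
1\{p\ge g\}=\frac12+\frac1{2G}\sum_{j=1}^G\frac{\sin((p-g+\frac12)\phi_j)}{\sin(\phi_j/2)}
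\qquad(0\le p\le G,\ 1\le g\le G).
\]
Multiplying block $(g,p)$ of a matrix by $e^{\pm\mathrm i(p-g+1/2)\phi}$ amounts to multiplying on both sides by unitary matrices, which preserves $\|\cdot\|_1$. Multiplying it by the sine therefore cannot increase $\|\cdot\|_1$. Since $W^0$ is $W^*$ with block $(g,p)$ multiplied by $1\{p\ge g\}$, we obtain $\|W^0\|_1\le L_Gd$. The expansion of $L_G$ follows from the symmetry of the sum and $\csc x=1/x+O(1)$ on $(0,\pi/2]$.

Sharpness is shown after the next proof. \qed

\subsection*{The closed form (Theorem \ref{th:closed})}

The array $z_g\otimes(f_p-f_{p-1})$ lies in block $(g,p)$ and gives the estimator $\Delta_{gp}$. Summing over $g,p=1,\dots,G$ gives $(\sum_gz_g)\otimes(\one-f_0)$. This array equals one on every treated cell, so it belongs to $\W(h)$. Deleting the blocks with $p<g$ proves the formula for $\hat\theta^0$.

The proposed $\hat\theta^*$ has weights
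\[
w=\sum_{g,p}\frac{\min(\kappa_g,\kappa_p)}{\kappa_g}\,z_g\otimes(f_p-f_{p-1}),
\]
which belong to $\W(h)$ by \eqref{eq:triangle}. Let $j_1<j_2<\cdots$ be the first indices of the blocks of the hull, and set $\kappa_0=0$. Then
\[
w=\sum_k(\kappa_{j_k}-\kappa_{j_k-1})\Big(\sum_{g\ge j_k}\frac{z_g}{\kappa_g}\Big)\otimes\Big(\sum_{p\ge j_k}(f_p-f_{p-1})\Big).
\]
Since $u_g^2=U_g-U_{g-1}$ and $\kappa^2=\Delta U/\Delta V$ on each edge, both factors in the $k$th term have squared norm $V_G-V_{j_k-1}$. The triangle inequality gives
\[
\|w\|_1\le\sum_k(\kappa_{j_k}-\kappa_{j_k-1})(V_G-V_{j_k-1})=\sum_p\kappa_pv_p^2=H(U).
\]
Conversely, apply Theorem \ref{th:flat} to $Y\equiv0$, for which $r=0$. It gives a compatible $Y(0)$ with $\theta=H(U)$, and the construction in Theorem \ref{th:set} makes $Y(0)$ a function of the group alone. This is a model in $\mathcal P$ in which every $\hat\theta_w$ is zero. Hence $d\ge H(U)$. \qed

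\subsection*{Sharpness of the constants in Theorem \ref{th:minimax}}

Take $\Sigma=I$, $h=1$, $n_1=\dots=n_G=n$ and $T_p=T-G+p$. Let $n\to0$ and $T\to\infty$ with $G$ fixed. Then $u_g/\sqrt n\to1$, $v_p\to1$ and $d/\sqrt n\to G$. Each $\mathcal K_p$ with $p\ge1$ is one-dimensional, with basis vector $(f_p-f_{p-1})/v_p$. On these $G$ columns, $W^0/\sqrt n$ tends to the upper triangular matrix of ones, and it is zero elsewhere. That matrix has singular values $\frac12\csc\frac{(2j-1)\pi}{4G+2}$, $j=1,\dots,G$, whose sum is at least $(G/\pi)\log G$. So $\|w^0\|_1/d$ has a limit of at least $\pi^{-1}\log G$.

On the same columns, any limit point of $W^*/\sqrt n$ has ones on and above the diagonal and has $\|\cdot\|_1\le G$. Its trace is $G$, so it is symmetric and positive semidefinite, and all of its entries are one. Hence $\liminf\|w^*\|_2^2/\|w^0\|_2^2\ge2G/(G+1)$, which tends to two as $G$ grows. \qed

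\end{document}
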